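\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}

\title[The jump set and means over balls]{Rectifiability of the jump set by comparing means over balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Del Nin's theorem that the points where a locally integrable function has a non-constant blowup lie on countably many Lipschitz graphs. The proof compares the means of the function over balls with one rational number.
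\end{abstract}

\maketitle

\section{Introduction}
A function on the line has at most countably many jumps. The counterpart in $\R^n$ is the rectifiability of the jump set. This is classical for functions of bounded variation \cite[Theorem~3.78]{AFP}, and Del Nin \cite{Del21} showed that local integrability is enough.

To state his result, let $\Omega\subset\R^n$ be open and $u\in L^1_{loc}(\Omega)$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\fint$ for the mean with respect to Lebesgue measure. For $x\in\Omega$ and small $r>0$ let $u^{x,r}(y):=u(x+ry)$. The limit of $u^{x,r}$ in $L^1(B_1)$ as $r\to0$, when there is one, is the \emph{blowup} of $u$ at $x$.

\begin{definition}
The \emph{singular set} $\Sigma_u$ consists of the points where $u$ has a blowup that is not a.e.\ equal to a constant. The \emph{jump set} $J_u\subset\Sigma_u$ consists of those where the blowup equals two different constants on the two sides of a hyperplane through the origin.
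\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{Del21}}]\label{thm:main}
If $u\in L^1_{loc}(\Omega)$, then $\Sigma_u$, and hence $J_u$, is contained in a countable union of $(n-1)$-dimensional Lipschitz graphs.
\end{theorem}

We prove this by locating $\Sigma_u$ on the boundaries of the sublevel sets of a truncated, signed maximal function. For $q\in\Q$ and an integer $k\geq1$ let
\[
E_{q,k}:=\Big\{y\in\Omega:\ \fint_{B_s(y)}u\leq q\ \text{ whenever $0<s<\tfrac1k$ and $B_s(y)\Subset\Omega$}\Big\}.
\]

\begin{definition}[Cone point]\label{def:cone}
A point $x$ of a set $E\subset\R^n$ is a \emph{cone point} of $E$ if there are an open ball $B$ and $r_0>0$ such that $x+rB$ is disjoint from $E$ for all $0<r<r_0$.
\end{definition}

\begin{proposition}\label{prop:cone}
Every point of $\Sigma_u$ is a cone point of some $E_{q,k}$.
\end{proposition}

The theorem follows because the cone points of an arbitrary set lie on countably many Lipschitz graphs. That fact is due to Kolmogorov and Ver\v{c}enko in the plane and to Roger in $\R^n$, see \cite{Rog} and \cite[Chapter~IX]{Saks}. We include its proof, so that the only result we need beyond basic integration is Lebesgue's differentiation theorem.

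\begin{remark}
We know of three earlier proofs of the theorem or of its main case.
\begin{enumerate}
\item The closest is Del Nin's \cite{Del21}. From it we keep the plan of finding an empty cone in the direction of a Lebesgue point of the blowup, by looking at one ball from two base points. His argument uses the oscillation $\inf_c\fint|u-c|$ and classes of functions whose oscillation is large on $B_1$ and small on a given smaller ball. It needs an inequality between oscillations on nested balls and radii chosen to absorb the loss in that inequality, and it ends by quoting a criterion for two-sided cones. None of these is needed here: the analytic part consists of choosing $q$ as in \eqref{eq:v} and using the convergence once.
\item De Masi \cite{DeM} proves a finer stratification theorem for signed measures with a unique blowup. He uses the homogeneity of blowups, their invariant subspaces and compactness arguments. We do not recover his stratification.
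\item Di Marco \cite{DiM} treats the jump set in Carnot--Carath\'eodory spaces. He groups points with similar traces and normals and compares their jump profiles.
\end{enumerate}
\end{remark}

\begin{remark}
Separating two limits by a rational number is an old device in the theory of arbitrary functions, associated with W.~H.~Young's theorems on left and right limits. Zaj\'{\i}\v{c}ek \cite[Lemma~3.1 and the comment after it]{Zaj} uses it to cover by Lipschitz hypersurfaces the points where a function is smaller than its lower limit along a cone. We apply the same device to means in place of point values. Means over neighbouring balls are also compared in \cite{Del26}, to study blowups of integer-valued $BV$ functions.
\end{remark}

\section{Proofs}

\subsection{Jumps on the line}
This case shows the idea and is not used later. Suppose that $u\in L^1_{loc}(\R)$ jumps at $x$ from $b$ on the left to $a>b$ on the right, and take a rational $q$ with $\frac{a+b}{2}<q<a$. The mean of $u$ over $(x-r,x+r)$ tends to $\frac{a+b}2$, so $x\in E_{q,k}$ for some $k$. The mean over $(x,x+2r)$ tends to $a$, so the midpoint $x+r$ is outside $E_{q,k}$ for all small $r>0$. Thus $x$ is isolated from the right in $E_{q,k}$, and a subset of $\R$ has only countably many such points.

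\subsection{Proof of Proposition \ref{prop:cone}}\label{sec:prop}
Let $v$ be the blowup at $x\in\Sigma_u$. Since $v$ is not constant, it exceeds $\fint_{B_1}v$ on a set of positive measure. By Lebesgue's differentiation theorem, some ball $B_\rho(z_0)\Subset B_1$ has $\fint_{B_\rho(z_0)}v>\fint_{B_1}v$. The mean over $B_\rho(z)$ is continuous in $z$, so there are a ball $B\subset B_{1-\rho}$ around $z_0$ and $q\in\Q$ such that
\begin{equation}\label{eq:v}
\fint_{B_1}v\ <\ q\ <\ \inf_{z\in B}\fint_{B_\rho(z)}v.
\end{equation}
Replacing $v$ by $u^{x,r}$ changes each of these means by at most $\|u^{x,r}-v\|_{L^1(B_1)}/|B_\rho|$, which tends to $0$. Hence, for $k$ large, $B_{1/k}(x)\Subset\Omega$ and
\begin{equation}\label{eq:u}
\fint_{B_r(x)}u\ <\ q\ <\ \fint_{B_{\rho r}(x+rz)}u\qquad\text{for all $z\in B$ and $0<r<\tfrac1k$}.
\end{equation}
The first inequality gives $x\in E_{q,k}$. The second gives $x+rz\notin E_{q,k}$, because $\rho r<\frac1k$.\qed

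\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm}
There are countably many sets $E_{q,k}$, so it suffices to cover the cone points of one set $E\subset\R^n$. Let $x$, $B$ and $r_0$ be as in Definition \ref{def:cone}. Shrinking $B$, we may assume that $B=B_\eps(w)$ with $\eps\in\Q$ and $w\in\Q^n\setminus\{0\}$. Take a ball $U\ni x$ with rational center and radius, and with diameter less than $r_0|w|$. Write each $y\in\R^n$ as $y=y'+t(y)w$ with $y'\perp w$. Then
\begin{equation}\label{eq:slope}
t(y)-\tfrac1\eps|y'-x'|\leq t(x)\qquad\text{for all $y\in E\cap U$}.
\end{equation}
Otherwise $r:=t(y)-t(x)$ would satisfy $0<r<r_0$ and $|y-x-rw|=|y'-x'|<\eps r$, so that $y\in E\cap(x+rB)$.

Equality holds in \eqref{eq:slope} for $y=x$. Therefore $x$ lies on the graph $\{p+f(p)w:p\in w^\perp\}$ of
\[
f(p):=\sup_{y\in E\cap U}\Big(t(y)-\tfrac1\eps|y'-p|\Big).
\]
This function is finite because $U$ is bounded, and it is $\frac1\eps$-Lipschitz as a supremum of $\frac1\eps$-Lipschitz functions. It depends only on $E$ and on $(w,\eps,U)$, and there are countably many such triples.\qed

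\section{Final remarks}
The proof of Theorem \ref{thm:main} is complete. We end by showing that the method also gives the extensions discussed in \cite{Del21}, one of them in a stronger form.

\subsection{Measurable and vector-valued functions}
Here we use the reductions given in \cite{Del21}. Let $u:\Omega\to[-\infty,\infty]$ be measurable, and suppose that $\arctan u^{x,r}$ converges in measure on $B_1$ to a non-constant function. By boundedness it converges in $L^1(B_1)$, so $x\in\Sigma_{\arctan u}$ and Theorem \ref{thm:main} applies. For a vector-valued map, one applies the theorem to each component.

\subsection{Additive constants and weak convergence}
Del Nin also allows $u^{x,r}$ to converge in $L^1$ only after subtraction of constants. Since our test is linear, we can at the same time weaken the convergence. For related results see \cite{DeM} on measures and \cite{VE} on distributions in one variable.

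\begin{theorem}
Let $u\in\D'(\Omega)$. Consider the points $x$ at which, for suitable constants $c_r$, the distributions $u^{x,r}-c_r$ converge in $\D'(B_1)$ as $r\to0$ to a non-constant limit. These points lie on countably many $(n-1)$-dimensional Lipschitz graphs.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the family of functions $\pm\partial_i\psi$, where $1\le i\le n$ and $\psi$ ranges over a countable dense subset of $C_c^\infty(B_1)$. They all have integral zero. The limit $v$ at $x$ has $\nabla v\neq0$, so $\langle v,\varphi\rangle<q<0$ for some $\varphi\in\mathcal T$ and $q\in\Q$.

For $z\in B_{1/2}$ and $0<\rho<\frac12$ let $\varphi_{z,\rho}(y):=\rho^{-n}\varphi((y-z)/\rho)$. Since $\int\varphi=0$, the smooth functions $z\mapsto\langle v,\varphi_{z,\rho}\rangle$ tend to $0$ in $\D'(B_{1/2})$ as $\rho\to0$. So they cannot all be bounded above by $q$, and there are $\rho$ and a ball $B\Subset B_{1/2}$ with
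\[
\langle v,\varphi\rangle<q<\inf_{z\in B}\langle v,\varphi_{z,\rho}\rangle.
\]
The test functions $\varphi_{z,\rho}$, $z\in\overline B$, form a compact set. By the Banach--Steinhaus theorem, applied along any sequence $r_j\to0$, the convergence to $v$ is uniform on this set. The constants $c_r$ do not affect the pairings, so for $k$ large
\[
\langle u^{x,r},\varphi\rangle<q<\langle u^{x+rz,\rho r},\varphi\rangle\qquad\text{for all $z\in B$ and $0<r<\tfrac1k$}.
\]
Thus $x$ is a cone point of the set defined like $E_{q,k}$ with $\langle u^{y,s},\varphi\rangle$ in place of $\fint_{B_s(y)}u$. There are countably many such sets, and Subsection \ref{sec:thm} applies to each.
\end{proof}

\subsection{Groups with dilations}
Let $G$ be a Lie group with a left Haar measure $\mu$, a left-invariant distance $d$ inducing its topology, and automorphisms $\delta_r$, $r>0$, that multiply $d$ by $r$. For $u\in L^1_{loc}(G,\mu)$ define $\Sigma_u$ using $u^{x,r}(y):=u(x\cdot\delta_ry)$, and define $E_{q,k}$ using means with respect to $\mu$.

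The map $y\mapsto x\cdot\delta_ry$ sends $B_\rho(z)$ onto $B_{\rho r}(x\cdot\delta_rz)$ and multiplies $\mu$ by a constant that depends only on $r$. In particular $\mu$ is doubling, so the differentiation theorem holds. Means over $B_\rho(z)$ are continuous in $z$ because left translations are continuous in $L^1$. Subsection \ref{sec:prop} therefore gives \eqref{eq:u} with $x\cdot\delta_rz$ in place of $x+rz$.

After shrinking $B$, we may take it from a fixed countable family of balls and at a distance $a>0$ from the identity. Sort the points of $\Sigma_u$ according to $(q,k,B)$, and split each class into countably many pieces $P$ of diameter less than $a/k$. For $x\in P$ the set $x\cdot\delta_rB$ misses $P$ for every $r>0$. For $r<\frac1k$ this follows from \eqref{eq:u}, and for $r\geq\frac1k$ from the bound on the diameter. This is the decomposition into sets with the cone property of \cite[Theorem~3.2]{Del21}.

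\end{document}
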